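\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Pt}{\mathbb P^2}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\EE}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\Uts}{\mathcal U_{2,6}}
\newcommand{\divi}{\operatorname{div}}

\begin{document}

\title[Splitting curves on inseparable double planes]{A short proof of
Shimada's theorem on\\ splitting curves of sextic double planes\\
in characteristic $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be the supersingular $K3$ surface in characteristic $2$ obtained by
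resolving a double plane $w^2=G$ with $21$ ordinary nodes. Shimada described
generators of the numerical N\'eron-Severi lattice of $X$ in terms of lines,
conics, pencils of cubics and one quintic. We give a short, self-contained
proof of his theorem. It rests on restricting the $1$-form $dG$ to plane
curves, on one Riemann-Roch inequality, and on squaring one rational function.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, the ground field $k$ is algebraically closed and has
characteristic $2$.

Let $G(X_0,X_1,X_2)$ be a form of degree $6$. Euler's relation reads
$\sum X_i\,\partial G/\partial X_i=0$, so the three partial derivatives make
up a global section $dG$ of
$\Omega^1_{\Pt}(6)\subset\OO_{\Pt}(5)^{\oplus3}$. On an affine chart, this
section is the differential $dg$ of the dehomogenization $g$ of $G$. We write
$\Uts$ for the set of those $G$ for which the zero scheme $Z=Z(dG)$ is finite
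and reduced, and we fix $G\in\Uts$. Then
$$
|Z|=c_2(\Omega^1_{\Pt}(6))=6^2-3\cdot6+3=21.
$$
Let $\pi:Y\to\Pt$ be the purely inseparable double cover $w^2=G$, let $X$ be
the minimal resolution of $Y$, and let $\phi:X\to\Pt$ be the induced morphism.
The surface $X$ is a supersingular $K3$ surface, and Shimada~\cite{ShRDP}
proved that all supersingular $K3$ surfaces over $k$ arise in this way.

Over each $P\in Z$ lies a $(-2)$-curve $\Gamma_P\subset X$. Let $H$ be the
pull-back of a general line. We write $S$ for the numerical N\'eron-Severi
lattice of $X$, and $S^0\subset S$ for the sublattice spanned by $[H]$ and the
classes $[\Gamma_P]$. These $22$ classes are pairwise orthogonal, and $H^2=2$.
The next two definitions come from~\cite{Sh}.

\begin{definition}
An integral (that is, reduced and irreducible) curve $C\subset\Pt$ is
\emph{splitting} if its proper transform $D_C\subset X$ is non-reduced. In
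that case $D_C=2F_C$ for an integral curve $F_C$.
\end{definition}

\begin{definition}
A \emph{regular splitting pencil} is a pencil of plane cubics with nine
distinct base points, each member of which is integral, is smooth or nodal,
and is splitting.
\end{definition}

Our aim is a short proof of the Main Theorem of~\cite{Sh}.

\begin{maintheorem}[Shimada]
For every $G\in\Uts$, the following hold.
\par
{\rm(1)} The linear system $|\II_Z(5)|$ of quintics through $Z$ has dimension
$2$. Its general member is integral and splitting.
\par
{\rm(2)} The splitting lines are exactly the lines $L$ with $|L\cap Z|=5$.
\par
{\rm(3)} The splitting smooth conics are exactly the smooth conics $Q$ with
$|Q\cap Z|=8$.
\par
{\rm(4)} Every base point of a regular splitting pencil belongs to $Z$.
\par
{\rm(5)} Together with $S^0$, the classes $[F_C]$ of the following curves $C$
generate $S$:
\begin{itemize}
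\item one general member of $|\II_Z(5)|$,
\item all splitting lines and all splitting smooth conics,
\item one member, chosen arbitrarily, of each regular splitting pencil.
\end{itemize}
\end{maintheorem}

The only earlier proof that we know is the original one. It obtains (1) from a
computation on the blow-up of $\Pt$ along $Z$, Bertini's theorem, and an
explicit square root of $G$ on the quintic~\cite[\S\S2, 6]{Sh}. For (5), it
treats $S/S^0$ as a binary code, restricts the weights of this code by results
of Urabe and Nikulin on $K3$ surfaces of degree $2$, and analyzes the words of
weights $5$, $8$ and $9$ in turn~\cite[\S\S5, 7, 8]{Sh}. The last case needs a
local study of the singularities of splitting curves, a genus formula that
excludes cusps, and the descent of $\sqrt G$ from the normalization of a nodal
curve~\cite[\S6]{Sh}. The following observations let us do without these
steps.
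\begin{itemize}
\item \emph{Every} quintic through $Z$ is reduced and has only splitting
components. Since only finitely many lines and conics split, the general one
is irreducible.
\item A class of $S$ not generated by the curves in (5) would give a moving
divisor on $X$ whose image is always an integral cubic. This follows from the
inequality $21<2\cdot11$, with no information on weights.
\item If $f$ is a rational function that moves this divisor, then $f^2=B/A$
for cubic forms $A$ and $B$, and the normality of $Y$ gives
$AB=c^2G+R^2$. All the properties of a regular pencil follow from this
identity.
\end{itemize}

We retain several ideas of~\cite{Sh}: the local computation in
Lemma~\ref{lem:nodes} (see also Dolgachev and Kondo~\cite[\S4.1]{DK}), the
count of double zeros on a non-splitting line or conic, and the plan of writing
classes with half-integral coordinates, complementing them by means of the
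quintic, and applying the Riemann-Roch theorem. The Koszul resolution of $Z$
and the net of polar curves are familiar from the theory of plane foliations
(G\'omez-Mont and Kempf~\cite{GK}, Campillo and Olivares~\cite{CO}), as is the
count of singular points on an invariant curve~\cite[Chapter~2]{Br}. For
separable double covers, the relation between line bundles and expressions
$R^2+AB$ of the branch equation is well known; see~\cite{CP, Va}. The general
theory of divisor classes on purely inseparable covers of the plane is treated
by Blass and Lang~\cite{BL}. None of the results of these works is assumed
below. The classification of codes in~\cite{Sh} is a separate matter, which we
do not take up.

In \S\ref{sec:cover} we collect elementary properties of $\phi$. In
\S\ref{sec:splitting} we prove (1)--(4) by working in the plane. In
\S\ref{sec:generators} we prove (5).

\section{Elementary properties of the double cover}\label{sec:cover}

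\subsection{The singular points}

\begin{lemma}\label{lem:nodes}
{\rm(1)} For any $G'\in\Uts$, every singular point of the curve $G'=0$ is an
ordinary node.
\par
{\rm(2)} The surface $Y$ has an ordinary node over each point of $Z$, and is
smooth elsewhere.
\par
{\rm(3)} If $P\in Z$ is a smooth point of a plane curve $C$, then $\Gamma_P$
has multiplicity $1$ in $\phi^*C$.
\end{lemma}

\begin{proof}
In affine coordinates centered at $P\in Z$, write
$$
g=g(0)+q(x,y)+(\text{terms of degree}\ge3),\qquad
q=\alpha x^2+\beta xy+\gamma y^2 .
$$
The derivatives $g_x$ and $g_y$ have linear parts $\beta y$ and $\beta x$.
They generate the maximal ideal at $P$, so $\beta\ne0$. Thus $q$ is not a
square, and is a product of two independent linear forms. Since the singular
points of the curve $G=0$ lie in $Z$, this proves (1) for $G$, which is an
arbitrary element of $\Uts$.

By the Jacobian criterion, $Y$ is smooth outside $\pi^{-1}(Z)$. After we add
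the constant $\sqrt{g(0)}$ to $w$, the projectivized tangent cone of $Y$ over
$P$ is the conic $w^2=q(x,y)$, which is smooth because $\beta\ne0$. This
proves (2). One blow-up resolves the node, and its exceptional divisor
$\Gamma_P$ is this conic. No non-zero linear form in $x,y$ vanishes
identically on the conic, whence (3).
\end{proof}

Being locally a hypersurface with isolated singularities, $Y$ is normal. By
construction and by adjunction, we have
\begin{equation}\label{eq:OY}
\pi_*\OO_Y=\OO_{\Pt}\oplus\OO_{\Pt}(-3)\,w,\qquad
\omega_Y\cong\pi^*(\omega_{\Pt}(3))\cong\OO_Y .
\end{equation}
The resolution of an ordinary node is crepant and does not change
$\chi(\OO)$. Hence $\omega_X\cong\OO_X$ and $\chi(\OO_X)=2$. If $\LL$ is a
line bundle on $X$ with $\LL\cdot H>0$, then $h^2(\LL)=h^0(\LL^{-1})=0$
because $H$ is nef, and the Riemann-Roch theorem gives
\begin{equation}\label{eq:RR}
h^0(\LL)\ge 2+\tfrac12\,(\LL\cdot\LL).
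\end{equation}

\subsection{Divisors}

The morphism $\pi$ has degree $2$ and is a homeomorphism. Therefore the prime
divisors of $X$ are the curves $\Gamma_P$, the curves $D_C$ with $C$ not
splitting, and the curves $F_C$ with $C$ splitting. Their push-forwards are
\begin{equation}\label{eq:push}
\phi_*\Gamma_P=0,\qquad \phi_*D_C=2C,\qquad \phi_*F_C=C .
\end{equation}
For any divisor $D$ on $X$, the projection formula gives
$\deg\phi_*D=D\cdot H$. For any integral plane curve $C$, the difference
$\phi^*C-D_C$ is a combination of the $\Gamma_P$, so $[D_C]\in S^0$.
Consequently
\begin{equation}\label{eq:twoS}
2S\subset S^0 .
\end{equation}
Finally, the square of a non-zero rational function $f$ on $X$ belongs to
$k(\Pt)$. Applying $\phi_*$ to $2\divi_X(f)=\phi^*\divi_{\Pt}(f^2)$ and
dividing by $2$, we find
\begin{equation}\label{eq:norm}
\phi_*\divi_X(f)=\divi_{\Pt}(f^2).
\end{equation}

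\section{Splitting curves and the $1$-form $dG$}\label{sec:splitting}

\subsection{A criterion for splitting}

\begin{lemma}\label{lem:criterion}
An integral plane curve $C$ is splitting if and only if $dG$ annihilates the
tangent line of $C$ at a general point. It then does so at every smooth point
of $C$.
\end{lemma}

\begin{proof}
Choose an affine chart that meets $C$. The fiber of $\phi$ over the generic
point of $C$ is the spectrum of $k(C)[w]/(w^2-g|_C)$. So $C$ is splitting if
and only if $g|_C$ is a square in $k(C)$. The kernel of
$d:k(C)\to\Omega^1_{k(C)/k}$ is a proper subfield containing $k(C)^2$, and
$[k(C):k(C)^2]=2$. Hence $g|_C$ is a square if and only if $d(g|_C)=0$. The
last assertion follows by continuity.
\end{proof}

\begin{proof}[Proof of Main Theorem {\rm(4)}]
Two distinct members of the pencil meet at nine distinct points. By B\'ezout's
theorem, they are smooth with distinct tangent lines at each such point $P$.
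Both tangent lines are annihilated by $dG$, so $dG$ vanishes at $P$.
\end{proof}

\subsection{Lines and conics}

Assertions (2) and (3) of Main Theorem are the cases $d=1$ and $d=2$ of the
next proposition.

\begin{proposition}\label{prop:conics}
Let $C$ be a smooth plane curve of degree $d\le2$. If $C$ is splitting, then
$|C\cap Z|=d(6-d)$. Otherwise $|C\cap Z|\le3d-1<d(6-d)$.
\end{proposition}

\begin{proof}
Consider the twisted conormal sequence of vector bundles
$$
0\to\OO_C(6-d)\to\Omega^1_{\Pt}(6)|_C\to\Omega^1_C(6)\to0 .
$$
The section $dG|_C$ of the middle term has zero scheme $C\cap Z$. This is a
closed subscheme of $Z$, so it is finite and reduced.

If $C$ is splitting, then $dG|_C$ is a section of the subbundle $\OO_C(6-d)$
by Lemma~\ref{lem:criterion}. It therefore has exactly $d(6-d)$ zeros.

If $C$ is not splitting, then $dG|_C$ has non-zero image in the line bundle
$\Omega^1_C(6)$ of degree $6d-2$. In a local parameter $t$, this image is the
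derivative of the power series $g|_C$, and so involves only even powers of
$t$. Thus it vanishes to order at least $2$ at each point of $C\cap Z$, and
$2\,|C\cap Z|\le6d-2$.
\end{proof}

\subsection{The quintics through $Z$}

The next proposition contains Main Theorem~(1).

\begin{proposition}\label{prop:quintics}
{\rm(1)} The three partial derivatives of $G$ form a basis of
$H^0(\II_Z(5))$.
\par
{\rm(2)} Every member of $|\II_Z(5)|$ is reduced, and all its components are
splitting.
\par
{\rm(3)} A general member $C_0$ is integral, and
\begin{equation}\label{eq:quintic}
[F_{C_0}]=\frac12\Bigl(5[H]-\sum_{P\in Z}[\Gamma_P]\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
(1) Let $\Theta$ be the tangent sheaf of $\Pt$. The bundle
$\Omega^1_{\Pt}(6)$ has determinant $\OO_{\Pt}(9)$. Since $Z$ is finite, the
Koszul complex of $dG$ is an exact sequence
$$
0\to\OO_{\Pt}(-9)\to\Theta(-6)\xrightarrow{\;dG\;}\II_Z\to0 .
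$$
Line bundles on $\Pt$ have no $H^1$, so $H^0(\II_Z(m))\cong H^0(\Theta(m-6))$
for $m\le8$. By the Euler sequence, $H^0(\Theta(-1))$ has the basis
$\partial/\partial X_i$ $(i=0,1,2)$, which proves (1). By the same sequence
$H^0(\Theta(-2))=0$, so no curve of degree at most $4$ contains $Z$.

(2) Let $C$ be a member. As $C_{\rm red}$ contains $Z$, it has degree $5$, so
$C$ is reduced. By (1), we can choose coordinates in which $C$ is
$\partial G/\partial X_0=0$. After a linear change of $X_1$ and $X_2$, the
line $X_2=0$ is not a component of $C$. In the coordinates $x=X_0/X_2$ and
$y=X_1/X_2$, the curve $C$ is $g_x=0$. In characteristic $2$ we have
$g_{xx}=0$, so $\partial/\partial x$ spans the tangent line at each smooth
point of $C$ in this chart. Moreover $dg(\partial/\partial x)=g_x$ vanishes on
$C$. By Lemma~\ref{lem:criterion}, each component of $C$ is splitting.

(3) A splitting line or smooth conic is determined by the $5$ or $8$ points of
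$Z$ that it contains (Proposition~\ref{prop:conics}), so there are only
finitely many such curves. By (1), the base scheme of $|\II_Z(5)|$ is $Z$. As
$Z$ is finite, a general member $C_0$ contains none of these curves. By (2) it
then has no component of degree at most $2$, and a quintic with this property
is integral. As $Z$ is reduced, a general member is also smooth at every point
of $Z$. Lemma~\ref{lem:nodes}\,(3) now gives
$\phi^*C_0=2F_{C_0}+\sum_{P\in Z}\Gamma_P$.
\end{proof}

\section{Generators of the N\'eron-Severi lattice}\label{sec:generators}

\subsection{From a moving divisor to a regular pencil}

\begin{proposition}\label{prop:pencil}
Let $D$ be an effective divisor on $X$ with $h^0(\OO_X(D))\ge2$. Suppose that
$\phi_*D'$ is an integral cubic for every $D'\in|D|$. Then there is a regular
splitting pencil all of whose members have the form $\phi_*D'$ with
$D'\in|D|$.
\end{proposition}

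\begin{proof}
Choose a non-constant rational function $f$ on $X$ with $D+\divi_X(f)\ge0$.
For $t\in k$, put $D_t:=D+\divi_X(f+t)\in|D|$. Let $A$ be a cubic form that
defines $\phi_*D$, and put $B:=f^2A$. By~\eqref{eq:norm}, the rational section
$$
(f+t)^2A=B+t^2A
$$
of $\OO_{\Pt}(3)$ has the effective divisor $\phi_*D_t$. In particular $B$ is
a cubic form. It is not proportional to $A$, because $f$ is not constant.
Every element of $k$ is a square, so the members of the pencil $\EE$ spanned
by $A$ and $B$ are $\phi_*D$ and the curves $\phi_*D_t$. They are integral by
assumption, and hence splitting by~\eqref{eq:push}.

The rational section $fA$ of $\pi^*\OO_{\Pt}(3)$ has the regular square $AB$.
Since $Y$ is normal, $fA$ is itself regular. By~\eqref{eq:OY}, we can write
$fA=cw+R$ with $c\in k$ and a cubic form $R$. Squaring, we obtain
$$
AB=c^2G+R^2 .
$$
Here $c\ne0$, because a product of two non-proportional irreducible forms is
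not a square. For every $t\in k$, the sextic
$$
A\,(B+t^2A)=c^2G+(R+tA)^2
$$
has differential $c^2\,dG$, and therefore belongs to $\Uts$. By
Lemma~\ref{lem:nodes}\,(1), the curve $\phi_*D+\phi_*D_t$ has no singular
points other than ordinary nodes. Thus every member of $\EE$ is smooth or
nodal, and the cubics $\phi_*D$ and $\phi_*D_0$ meet transversely, in nine
distinct points.
\end{proof}

\subsection{Proof of Main Theorem (5)}

Let $S'\subset S$ be the subgroup generated by $S^0$ and the classes listed in
(5), the quintic being $C_0$. We first observe:
\begin{itemize}
\item[$(*)$] \emph{If $D$ is an effective divisor with $D\cdot H\le3$ and
$[D]\notin S'$, then $\phi_*D$ is an integral splitting cubic $E$, and
$[D]\equiv[F_E]\bmod S^0$.}
\end{itemize}
Indeed, some component of $D$ has its class outside $S'$. By the list of prime
divisors in \S\ref{sec:cover}, this component is $F_E$ for a splitting curve
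$E$ of degree at least $3$, since integral curves of lower degree are lines or
smooth conics. As $\deg\phi_*D\le3$, we have $\phi_*D=E$, and $D-F_E$ is a sum
of curves $\Gamma_P$.

Now suppose that there is a class $u\in S\setminus S'$. By~\eqref{eq:twoS},
after adding an element of $S^0$ we can assume that
$$
u=\frac12\Bigl(d\,[H]-\sum_{P\in W}[\Gamma_P]\Bigr),\qquad
d\in\{2,3\},\quad W\subset Z .
$$
By~\eqref{eq:quintic}, the class $[F_{C_0}]-u\in S\setminus S'$ has the same
shape, with $(5-d,\,Z\setminus W)$ in place of $(d,W)$. Since $|Z|=21$, we can
therefore assume that $|W|\le10$. Let $\LL$ be a line bundle with class $u$.
We have $\LL\cdot H=d>0$, so~\eqref{eq:RR} gives
\begin{equation}\label{eq:h0}
h^0(\LL)\;\ge\;2+\frac{d^2-|W|}{4}\;\ge\;\frac{d^2-2}{4}\;>\;0 .
\end{equation}
Hence $\LL\cong\OO_X(D)$ for an effective divisor $D$, and $(*)$ applies to
every member of $|D|$. In particular $d=3$, and then~\eqref{eq:h0} gives
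$h^0(\LL)\ge2$. Proposition~\ref{prop:pencil} yields a regular splitting
pencil. Its chosen member $E$ equals $\phi_*D'$ for some $D'\in|D|$, so $(*)$
gives $u=[D']\equiv[F_E]\bmod S^0$. This contradicts $u\notin S'$. Therefore
$S=S'$. \qed

\end{document}
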